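\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp moment comparison for Steinhaus sums in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant in the $L_p-L_q$ Khinchin--Kahane inequality for Steinhaus sums in complex Banach spaces, for all $-1<p\leq 2$ and $q\geq 0$ such that $p$ is close to $-1$ or $q$ is large. The constant is the scalar one, and the extremiser switches from two equal summands to a Gaussian. This confirms the Steinhaus version of Kwapie\'n's conjecture off a compact subset of this range of exponents. One of our tools is a dimension-free small ball inequality, with the optimal exponent, for polynomials on the polytorus.
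\end{abstract}

\maketitle

\section{Introduction and the main result}

Can the length of a random walk with uniformly random phases fluctuate \emph{more} in a Banach space than it does in the plane?

To make this precise, let $\xi_1,\xi_2,\dots$ be independent Steinhaus random variables, that is, uniform on the unit circle of $\C$. Given vectors $v_1,\dots,v_n$ in a complex Banach space $X$, not all zero, put
\[
S=\sum_{j=1}^n\xi_jv_j,\qquad \|S\|_p=(\E\|S\|^p)^{1/p},\qquad \|S\|_0=\exp\E\log\|S\|.
\]
For $-1<p<q$, let $K_{p,q}$ be the least constant such that
\[
\|S\|_q\leq K_{p,q}\|S\|_p
\]
for all $X$ and all such sums. For positive exponents, its finiteness is Kahane's inequality (see \cite{LT}). The geometric mean was treated by Ullrich \cite{Ul}; see also Favorov \cite{Fav}. Bounds for negative exponents go back to Gorin and Favorov \cite{GF}.

Two scalar examples compete for the value of $K_{p,q}$: the sum $\xi_1+\xi_2$, and the complex Gaussian $Z$ with density $\frac1\pi e^{-|z|^2}$, which is the limit of long sums. We write
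\[
\theta_p=\|\xi_1+\xi_2\|_p=\left(\frac{\Gamma(1+p)}{\Gamma(1+p/2)^2}\right)^{1/p},\qquad \gamma_p=\|Z\|_p=\Gamma(1+p/2)^{1/p}.
\]
When $X=\C$ and one of the exponents is $2$, one of these examples is always extremal. For positive exponents this is the work of Sawa \cite{Saw}, K\"onig and Kwapie\'n \cite{KK}, Baernstein and Culverhouse \cite{BC}, and K\"onig \cite{Ko}. Rapaport, Tkocz and Wu \cite{RTW} settled the last case by showing that scalar sums satisfy
\begin{equation}\label{eq:RTW}
\|S\|_p\geq \frac{\theta_p}{\sqrt2}\|S\|_2,\qquad -1<p<0.
\end{equation}
These proofs depend on Fourier formulae or convexity properties of $|z|^p$ which a general norm does not have.

For random signs, a well-known conjecture attributed to Kwapie\'n predicts that the best constants in Banach spaces are nevertheless the scalar ones. Lata\l a and Oleszkiewicz \cite{LO} proved it for the $L_1-L_2$ comparison. Their method was developed further in \cite{KLO}, and Oleszkiewicz \cite{Ol} found the asymptotics of the constants for large exponents. We are not aware of a previous determination of $K_{p,q}$ for any pair $p<q$. Our main result is the following.

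\begin{theorem}\label{thm:main}
There is an absolute constant $M>2$ with the following property. Let $-1<p\leq2$ and $q\geq0$, and suppose that $p\leq-1+1/M$ or $q\geq M$. Then
\[
K_{p,q}=\max\left\{\frac{\theta_q}{\theta_p},\ \frac{\gamma_q}{\gamma_p}\right\},
\]
and this is also the best constant for $X=\C$.
\end{theorem}

In particular, for $p$ close to $-1$, inequality \eqref{eq:RTW} holds in \emph{every} complex Banach space. For such $p$, the theorem gives the constant for \emph{all} $q\geq0$; for $q\neq2$ this appears to be new even for scalars. Since $\theta_p\sim\pi(1+p)$ as $p\to-1$ and $\gamma_q\sim\sqrt{q/(2e)}$ as $q\to\infty$, the extremiser changes at
\[
q\sim\frac{8e}{\pi^3(1+p)^2}.
\]
We do not compute $M$. In the bounded region $p>-1+1/M$, $q<M$, the problem remains open, except for the pair $(2,4)$, which we settle in Section \ref{sec:four}.

The proof uses the next estimate, which may be of independent interest. Polynomials here are analytic, so they do not involve $\bar z_j$.

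\begin{theorem}\label{thm:small}
Let $P\colon\C^n\to X$ be a nonzero polynomial of degree at most $d$, where $d\geq1$, and let $W=\|P(\xi_1,\dots,\xi_n)\|^{1/d}$. Then
\begin{align}
\E W^r\cdot\E W^{-r}&\leq\frac{\pi r}{\sin\pi r}, &&0<r<1,\label{eq:A}\\
\p{W\leq t\|W\|_0}&\leq et, &&t>0,\label{eq:B}\\
\|W\|_q&\leq4\sqrt q\,\|W\|_{-1/2}, &&q\geq1/2.\label{eq:C}
\end{align}
\end{theorem}

For $P=(z_1+z_2)^d$ and $t\leq2$, the probability in \eqref{eq:B} is at least $t/\pi$, so the order in $t$ is optimal in every degree. For log-concave measures, estimates of this kind are due to Carbery and Wright \cite{CW} and to Nazarov, Sodin and Volberg \cite{NSV}. For comparisons of positive moments with the Mahler measure on the polytorus, see \cite{DM}.

Section \ref{sec:proof} contains both proofs. After an outline, we reduce Theorem \ref{thm:main} to three lemmas and then establish the ingredients one at a time. Section \ref{sec:four} deals with the fourth moment.

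\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Overview}
The letters $c,C$ denote positive absolute constants which may change at each occurrence. For $t\in\C^n$, we write $t\cdot\xi=\sum t_j\xi_j$, and $|t|$ is the Euclidean norm. The only sharp scalar inequality we need is that of \cite{BC,KK},
\begin{equation}\label{eq:BC}
\|t\cdot\xi\|_q\leq\gamma_q|t|,\qquad q\geq2.
\end{equation}
Note that $\pi^{-1/2}\leq\gamma_p\leq1$ for $-1\leq p\leq2$, and that $1\leq\theta_q\leq2$ and $\gamma_q\geq c\sqrt q$ for $q\geq0$.

\emph{Step I: Two summands.} As $p\to-1$, the ratio $\|S\|_2/\|S\|_p$ can be large only if $S$ is close to $(\xi_1+\xi_2)v$. A perturbation of size $\tau$ smooths the singularity of this sum at the origin and raises $\|S\|_p$ by at least $c\sqrt\tau$. This pays for the growth of $\|S\|_q$.

\emph{Step II: The Gaussian regime.} For all other sums, $\|S\|_2/\|S\|_p$ is bounded, so only large $q$ matters. We show that a counterexample would be close to a scalar Gaussian. We then measure its distance from a scalar sum by a quantity $\Delta$. Relative to the Gaussian values, the $L_p$-norm gains at least $c\Delta$, while the $L_q$-norm gains at most $o(\Delta)$.

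\subsection{Specifics}
By homogeneity and relabelling, we assume that
\[
\|v_1\|=1\geq\|v_j\|,\qquad j\geq2.
\]
Appending zero vectors, we also assume that $n\geq3$. Fix a functional $\lambda$ with $\|\lambda\|=\lambda(v_1)=1$ and set $b_j=\lambda(v_j)$. After rotating and reordering $v_2,\dots,v_n$, we have $1\geq b_2\geq\dots\geq b_n\geq0$. Then
\[
S=(\xi_1+R)v_1+Y,\qquad R=\sum_{j\geq2}b_j\xi_j,\qquad Y=\sum_{j\geq2}\xi_j(v_j-b_jv_1).
\]
Since $\lambda(S)=\xi_1+R$,
\begin{equation}\label{eq:proj}
\|S\|\geq|\xi_1+R|,\qquad\|S\|\geq\tfrac12\|Y\|.
\end{equation}
We measure the distance from a scalar sum of two terms by
\[
\tau=\rho+\|Y\|_2,\qquad\rho=\Big(\sum_{j\geq3}b_j^2\Big)^{1/2}.
\]
By \eqref{eq:proj}, $\tau\leq3\|S\|_2$. Step I consists of two lemmas.

\begin{lemma}\label{lm:two}
Let $-1<p\leq-0.99$. Then $\theta_p\leq\pi(1+p)$. Moreover, if $\|S\|_2\leq12$ and $q\geq0$, then
\[
\|S\|_p\geq\theta_p+c\sqrt\tau,\qquad\|S\|_q\leq\theta_q+C\sqrt\tau+C\sqrt q\,\tau.
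\]
\end{lemma}

\begin{lemma}\label{lm:three}
If $-1<p\leq-1/2$ and $\|S\|_2\geq12$, then $\|S\|_p\geq c\|S\|_2$.
\end{lemma}

Step II is the following statement, which does not use the normalisation above.

\begin{lemma}\label{lm:gauss}
For every $L\geq1$ there is $q_0(L)\geq2$ such that whenever $-1<p\leq2$, $q\geq q_0(L)$ and $\|S\|_2\leq L\|S\|_p$, we have $\|S\|_q/\gamma_q\leq\|S\|_p/\gamma_p$.
\end{lemma}

Let us first see how these results fit together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound comes from the scalar sums $\xi_1+\xi_2$ and $n^{-1/2}(\xi_1+\dots+\xi_n)$. The moments of the latter converge to those of $Z$ by the central limit theorem, with uniform integrability provided by \eqref{eq:A} and \eqref{eq:C}.

For the upper bound, note that under the assumptions of Lemma \ref{lm:two},
\[
\frac{\|S\|_q}{\|S\|_p}\leq\frac{\theta_q+C\sqrt\tau(1+\sqrt{q\tau})}{\theta_p+c\sqrt\tau}\leq\max\left\{\frac{\theta_q}{\theta_p},\ C_1,\ C_1\sqrt{q\tau}\right\}
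\]
with an absolute constant $C_1$. Choose $0<\varepsilon_1\leq0.01$ with $1/(\pi\varepsilon_1)\geq C_1$, and $\tau_0>0$ with $C_1\sqrt{q\tau_0}\leq\gamma_q$ for all $q\geq0$. Since $\theta_q/\theta_p\geq1/(\pi(1+p))$, the desired bound holds when
\[
p\leq-1+\varepsilon_1,\qquad\|S\|_2\leq12,\qquad\tau\leq\tau_0.
\]

In every other case, $\|S\|_2\leq L\|S\|_p$ with an absolute constant $L$. If the first condition fails, this follows from \eqref{eq:A} with $r=1-\varepsilon_1$ and \eqref{eq:C}. If it holds and the second fails, we use Lemma \ref{lm:three}. If only the third fails, Lemma \ref{lm:two} gives $\|S\|_p\geq c\sqrt{\tau_0}$.

Let $q_0=q_0(L)$ and $M=\max\{100,\,q_0,\,4\pi L\sqrt{q_0}\}$. If $q\geq q_0$, Lemma \ref{lm:gauss} applies. Otherwise $q<M$, so $p\leq-1+1/M$, and \eqref{eq:C} gives
\[
\frac{\|S\|_q}{\|S\|_p}\leq4L\sqrt{q_0}\leq\frac M\pi\leq\frac{\theta_q}{\theta_p}.\qedhere
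\]
\end{proof}

\subsection{Small balls: Proof of Theorem \ref{thm:small}}
Replacing $P(z)$ by $z_0^dP(z/z_0)$ does not change the law of $W$, so we may assume that $P$ is $d$-homogeneous. Then $u=\frac1d\log\|P\|$ is plurisubharmonic and $u(\zeta z)=u(z)+\log|\zeta|$. It is integrable on the polytorus, because nonzero scalar polynomials have positive Mahler measure.

Let $\xi'$ be an independent copy of $\xi=(\xi_j)$ and let $s\in\R$. We estimate $\E u(\xi+e^s\xi')$ from both sides. The coordinates of $\xi+e^s\xi'$ are independent, rotationally invariant and bounded by $1+e^s$. Circular means of subharmonic functions increase with the radius, so
\[
\E u(\xi+e^s\xi')\leq\E u(\xi)+\log(1+e^s).
\]
On the other hand, for fixed $x,y$ and a Steinhaus variable $\zeta$, the sub-mean value property gives
\[
\E u(x+\zeta y)=\E u(\bar\zeta x+y)\geq\max\{u(x),u(y)\}.
\]
We apply this with $x=\xi$ and $y=e^s\xi'$, noting that $\zeta\xi'$ has the law of $\xi'$. The two bounds yield
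\begin{equation}\label{eq:logistic}
\E\big(u(\xi')-u(\xi)+s\big)_+\leq\log(1+e^s).
\end{equation}
Since $e^{rx}=r^2\int_\R(x+s)_+e^{-rs}\dd s$, we get
\[
\E W^r\cdot\E W^{-r}\leq r^2\int_\R\log(1+e^s)e^{-rs}\dd s=r\int_\R\frac{e^{(1-r)s}}{1+e^s}\dd s=\frac{\pi r}{\sin\pi r}.
\]
Next, Jensen's inequality in $\xi'$ turns \eqref{eq:logistic} into $\E(\log\|W\|_0-\log W+s)_+\leq e^s$. If $e^s=et$, the integrand is at least $1$ on $\{W\leq t\|W\|_0\}$. This proves \eqref{eq:B}.

For \eqref{eq:C}, recall Weissler's inequality \cite{We}: if $0<r\leq q$ and $f\in H^r$, then $\|f(\sqrt{r/q}\,\xi_1)\|_q\leq\|f(\xi_1)\|_r$. It also applies to $e^u$ in each variable separately, since $e^u$ is dominated in the disc by the modulus of the outer function with the same boundary values. We tensorise by Minkowski's inequality, as in \cite{Bay}. By homogeneity, $\|W\|_q\leq\sqrt{q/r}\,\|W\|_r$. Taking $r=1/2$ and using \eqref{eq:A} gives \eqref{eq:C}, because $\sqrt2(\pi/2)^2<4$.\qed

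\subsection{Two summands against three: Proofs of Lemmas \ref{lm:two} and \ref{lm:three}}

\begin{proof}[Proof of Lemma \ref{lm:two}]
Put $\varepsilon=1+p\leq0.01$, $\chi=|1+\xi_1|$ and $k=\E\chi^p=\theta_p^p$. The density of $\chi$ is $\frac1\pi(1-x^2/4)^{-1/2}$ on $(0,2)$. On $(0,1)$ it lies between $\frac1\pi$ and $\frac1\pi(1+x^2/4)$, and $\p{\chi>1}=2/3$. Hence
\begin{equation}\label{eq:k}
\frac1{\pi\varepsilon}\leq k\leq\frac1{\pi\varepsilon}+1,\qquad\frac\varepsilon2\leq\theta_p=k^{-1/(1-\varepsilon)}\leq\pi\varepsilon.
\end{equation}

\textbf{Claim.} For $0\leq\delta\leq1$, we have $\E\max\{\delta,\chi-\delta\}^p\leq k-(k-10)\delta^\varepsilon$.

We may assume that $\delta>0$. On $\{\chi\leq\delta\}$, replacing $\chi^p$ by $\delta^p$ lowers the expectation by at least
\[
\frac1\pi\int_0^\delta(x^p-\delta^p)\dd x=\frac{\delta^\varepsilon}\pi\Big(\frac1\varepsilon-1\Big).
\]
On $\{\chi>\delta\}$, the maximum lies in $[\chi/2,\chi]$ and is within $\delta$ of $\chi$. Its $p$-th power therefore exceeds $\chi^p$ by at most $4\delta\chi^{p-1}$. Since $\E\chi^{p-1}\mathbf1_{\{\chi>\delta\}}\leq\frac{\delta^p}{2|p|}+1\leq2\delta^p$, the expectation rises by at most $8\delta^\varepsilon$. The claim now follows from \eqref{eq:k}.

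Define
\[
D=\min\Big\{1,\ \max\big\{\big|1-|R|\big|,\ \tfrac12\|Y\|\big\}\Big\},
\]
and let $\omega=R/|R|$, with $\omega=1$ if $R=0$. Both are independent of $\xi_1$, and
\[
\|S\|\geq\max\{D,\ |\xi_1+\omega|-D\}.
\]
Indeed, $\|S\|\geq D$ by \eqref{eq:proj}, which suffices if $D=1$. If $D<1$, we also use $|\xi_1+R|\geq|\xi_1+\omega|-|1-|R||$. The claim and Jensen's inequality give
\begin{equation}\label{eq:D}
\E\|S\|^p\leq k-(k-10)\|D\|_0^\varepsilon.
\end{equation}

We bound $\|D\|_0$ from below in two ways. First, $D\geq\|Y\|/(2+\|Y\|)$ and $\|Y\|_2\leq24$, so \eqref{eq:C} gives $\|D\|_0\geq c\|Y\|_2$. Second,
\[
D\geq\frac{\big|1-|R|^2\big|}{(1+|R|)^2},\qquad\|R\|_2\leq12.
\]
Write $R=R_1+R_2$, where $R_1$ collects the even indices and $R_2$ the odd ones. As the $b_j$ decrease, $\|R_1\|_2^2\geq\|R_2\|_2^2\geq\rho^2/2$. Given $|R_1|$ and $|R_2|$, the variable $|R|^2-1$ has the form $\alpha+2|R_1R_2|\cos\varphi$ with $\varphi$ uniform. By Jensen's formula, the geometric mean of its modulus is at least $|R_1R_2|$. Thus $\|D\|_0\geq c\|R_1\|_0\|R_2\|_0\geq c\rho^2$. Since $\tau\leq36$, the two bounds give $\|D\|_0\geq c\tau^2$.

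We have $1-10/k\geq1-10\pi\varepsilon\geq e^{-20\pi\varepsilon}$. So \eqref{eq:D} implies $\E\|S\|^p\leq k(1-x^{4\varepsilon})$, where $x=c\sqrt\tau<1$. If $x=0$, this is the required lower bound. Otherwise, Bernoulli's inequality gives $x^{-4\varepsilon}-1\leq4\varepsilon/x$, and so
\[
\|S\|_p\geq\frac{\theta_p}{1-x^{4\varepsilon}}=\theta_p\Big(1+\frac1{x^{-4\varepsilon}-1}\Big)\geq\theta_p\Big(1+\frac x{4\varepsilon}\Big)\geq\theta_p+\frac x8.
\]

For the upper bound, write $\|S\|\leq U+G$, where $U=|\xi_1+b_2\xi_2|$ and $G=|R-b_2\xi_2|+\|Y\|$. By subharmonicity, $\|U\|_q\leq\theta_q$. For $q\geq1$, \eqref{eq:C} gives $\|G\|_q\leq4\sqrt q\,\tau$, and we are done.

Let $0\leq q\leq1$. The variable $U$ is a function of $\xi_1\bar\xi_2$, so it is independent of $G$. Concavity and $\E G\leq\tau$ give $\|S\|_q\leq\|U+\tau\|_q$. By Chebyshev's association inequality and \eqref{eq:C},
\[
\frac{\dd}{\dd t}\log\|U+t\|_q=\frac{\E(U+t)^{q-1}}{\E(U+t)^q}\leq\E(U+t)^{-1}\leq t^{-1/2}\,\E U^{-1/2}\leq Ct^{-1/2}.
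\]
Therefore $\|S\|_q\leq\theta_qe^{C\sqrt\tau}\leq\theta_q+C\sqrt\tau$.
\end{proof}

We now recall some standard facts from Fourier analysis (see \cite{KK,RTW}). For $T=a\cdot\xi$, let $\phi(t)=\prod_jJ_0(|a_j|t)$, where $J_0$ is the Bessel function. For $T=Z$, let $\phi(t)=e^{-t^2/4}$. Whenever the integrals converge absolutely,
\begin{equation}\label{eq:fourier}
\E|T|^p=\kappa_p\int_0^\infty\phi(t)\frac{\dd t}{t^{p+1}}\quad(-1<p<0),\qquad
\E|T|^p=\kappa_p\int_0^\infty\big(1-\phi(t)\big)\frac{\dd t}{t^{p+1}}\quad(0<p<2),
\end{equation}
where $\kappa_p=|p|2^p\Gamma(1+p/2)/\Gamma(1-p/2)$. Moreover,
\begin{equation}\label{eq:J0}
|J_0(t)|\leq e^{-t^2/4-t^4/64}\quad(0\leq t\leq2),\qquad|J_0(t)|\leq\sqrt{\frac2{\pi t}}\quad(t>0).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lm:three}]
We first show that for nonzero $w_1,w_2,w_3\in X$,
\begin{equation}\label{eq:three}
\E\|\xi_1w_1+\xi_2w_2+\xi_3w_3\|^p\leq C\prod_{i=1}^3\|w_i\|^{p/3}.
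\end{equation}
For scalars, this follows from \eqref{eq:fourier} and H\"older's inequality, since $\int_0^\infty|J_0(t)|^3t^{-p-1}\dd t\leq C$ by \eqref{eq:J0}. In general, let $\lambda_i$ be a norming functional of $w_i$, and put $\Lambda=\frac13\sum\zeta_i\lambda_i$ with independent Steinhaus variables $\zeta_i$. By Jensen's formula, $\E\log|\Lambda(w_i)|\geq\log(\|w_i\|/3)$. Hence some realisation of $\Lambda$ has $\prod|\Lambda(w_i)|\geq\frac1{27}\prod\|w_i\|$. As $\|\Lambda\|\leq1$, \eqref{eq:three} follows from the scalar case.

Each summand of $S$ has norm at most $\|S\|_2/12$. Adding summands one at a time, we can therefore split $S=S_1+S_2+S_3$ into consecutive blocks with $\|S_1\|_2$ and $\|S_2\|_2$ between $\|S\|_2/4$ and $\|S\|_2/3$. Then $\|S_3\|_2\geq\|S\|_2/3$. Multiplying the blocks by independent Steinhaus variables does not change the law of $S$. So \eqref{eq:three}, independence and \eqref{eq:C} give
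\[
\E\|S\|^p\leq C\prod_{i=1}^3\E\|S_i\|^{p/3}\leq C\|S\|_2^p.\qedhere
\]
\end{proof}

\subsection{The Gaussian regime: Proof of Lemma \ref{lm:gauss}}
We state four auxiliary lemmas and postpone their proofs to the next subsection. The first is about scalar sums with small coefficients. The second compares strong and weak moments, in the spirit of \cite{Ol}.

\begin{lemma}\label{lm:diffuse}
If $|a|=1$ and $\max|a_j|\leq c$, then $a\cdot\xi$ has a density bounded by $C$, and $\|a\cdot\xi\|_p\geq\gamma_p$ for all $-1<p\leq2$.
\end{lemma}

\begin{lemma}\label{lm:weak}
Let $L,\eta>0$. If $q$ is large enough in terms of $L$ and $\eta$, then every set $\cT\subset\C^n$ with $\E\sup_{t\in\cT}|t\cdot\xi|\leq L$ satisfies
\[
\Big\|\sup_{t\in\cT}|t\cdot\xi|\Big\|_q\leq\sup_{t\in\cT}\|t\cdot\xi\|_q+\eta\gamma_q.
\]
\end{lemma}

For the other two, write
\[
F=\|S\|=\sup_{t\in\cK}|t\cdot\xi|,\qquad\cK=\big\{(x^*(v_j))_{j\leq n}:\ x^*\in X^*,\ \|x^*\|\leq1\big\}.
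\]
The set $\cK$ is compact and invariant under multiplication by unimodular scalars. Let $a$ be a point of $\cK$ of maximal Euclidean norm, and rescale $S$ so that $|a|=1$. With $\langle t,a\rangle=\sum t_j\bar a_j$, every element of $\cK$ is a unimodular multiple of some
\[
t=(1-\beta)a+t^\perp\in\cK,\qquad0\leq\beta\leq1,\quad\langle t^\perp,a\rangle=0.
\]
For $b>0$, let $\cK_b$ be the set of such $t$ with $\beta\leq b$. We put
\[
G_b=\sup_{t\in\cK_b}|t^\perp\cdot\xi|,\qquad N_b=\E G_b,\qquad\Delta=\sup_{b>0}N_b\min\{1,N_b/b\}^3.
\]
The last factor discounts the points $t$ for which $t^\perp$ is small compared with $\beta$. Such a point typically beats $a$ only when $a\cdot\xi$ is near zero.

\begin{lemma}\label{lm:gain}
If $\max|a_j|\leq c$ and $\|F\|_2\leq2$, then $\|F\|_p\geq\gamma_p(1+c\Delta)$ for all $-1<p\leq2$.
\end{lemma}

\begin{lemma}\label{lm:loss}
Let $\eta>0$. If $q$ is large enough and $\Delta$ is small enough, both in terms of $\eta$ only, then $\|F\|_q\leq\gamma_q(1+\eta\Delta)$.
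\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:gauss}]
Suppose that the lemma fails for some $L$. Then there is a sequence of triples $(S,p,q)$, whose index we suppress, with $q\to\infty$ and, after rescaling,
\[
\|F\|_p=\gamma_p,\qquad\|F\|_q>\gamma_q,\qquad\|F\|_2\leq L.
\]
By \eqref{eq:C}, each fixed positive moment of $F$ stays bounded.

Lemma \ref{lm:weak} gives $t\in\cK$ with $\|t\cdot\xi\|_q\geq(1-o(1))\gamma_q$. Note that $|t|\leq L$. Write $t=t'+t''$, where $t'$ consists of the coordinates of modulus greater than $q^{-1/4}$. Then $|t'\cdot\xi|\leq L^2q^{1/4}=o(\gamma_q)$, so \eqref{eq:BC} forces $|t''|\geq1-o(1)$. By Lemma \ref{lm:diffuse}, $t''\cdot\xi$ eventually has a density bounded by $C$, and hence so does $t\cdot\xi$. Consequently $\E F^{-3/2}\leq C$.

Pass to a subsequence along which $p\to p_0\in[-1,2]$ and $(t'\cdot\xi,\,t''\cdot\xi,\,F)$ converges in law. By the central limit theorem, the limit is $(U,\alpha Z,F_\infty)$, where $\alpha\geq1$, $U$ is independent of $Z$, and $F_\infty\geq|U+\alpha Z|$. The moment bounds above give uniform integrability, so $\|F_\infty\|_{p_0}=\gamma_{p_0}$.

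The Gaussian density is strictly decreasing in $|z|$. Thus for $w\in\C$, the variable $|w+\alpha Z|$ stochastically dominates $|Z|$, strictly unless $w=0$ and $\alpha=1$. It follows that $U=0$, $\alpha=1$ and $F_\infty=|Z|$. In particular $\|F\|_2\to1$.

Let $a\in\cK$ have maximal norm. Since $|t|\leq|a|\leq\|F\|_2$, we have $|a|\to1$. As $F\geq|a\cdot\xi|$,
\[
\E(F-|a\cdot\xi|)^2\leq\E F^2-|a|^2\to0.
\]
So $|a\cdot\xi|\to|Z|$ in law, and $2|a|^4-\sum|a_j|^4=\E|a\cdot\xi|^4\to2$. Therefore $\max|a_j|\to0$.

Now divide $S$ by $|a|$. Since $\|F\|_p/\gamma_p\to1$, Lemma \ref{lm:gain} shows that $\Delta\to0$. We apply Lemma \ref{lm:loss} with $\eta$ equal to the constant in the conclusion of Lemma \ref{lm:gain}. Eventually $\|F\|_q/\gamma_q\leq1+\eta\Delta\leq\|F\|_p/\gamma_p$, which is a contradiction.
\end{proof}

\subsection{The technical part: Proofs of Lemmas \ref{lm:diffuse}--\ref{lm:loss}}

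\begin{proof}[Proof of Lemma \ref{lm:diffuse}]
Let $f_s(t)=|J_0(t/\sqrt s)|^s$. Discard the zero coefficients and put $s_j=|a_j|^{-2}$. As in Haagerup's argument \cite{Haa}, the AM--GM inequality gives $|\phi|\leq\sum|a_j|^2f_{s_j}$. For $s\geq8$, \eqref{eq:J0} yields
\[
f_s(t)\leq e^{-t^2/4-t^4/(64s)}\quad(t\leq2\sqrt s),\qquad\int_{2\sqrt s}^\infty f_s(t)\,t\,\dd t\leq16\pi^{-s/2}.
\]
Hence $\int_0^\infty|\phi(t)|\,t\,\dd t\leq C$, and Fourier inversion bounds the density. Next, $e^{-t^2/4}-f_s(t)$ is nonnegative on $[0,2\sqrt s]$ and at least $c/s$ on $[1,2]$. Thus, uniformly in $-1<p<2$,
\[
\int_0^\infty\big(e^{-t^2/4}-f_s(t)\big)t^{-p-1}\dd t\geq\frac cs-16\pi^{-s/2},
\]
which is positive for large $s$. By \eqref{eq:fourier}, $\|a\cdot\xi\|_p\geq\gamma_p$ for $p\neq0,2$. These two cases follow by continuity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:weak}]
We use Sudakov minoration for random signs $\epsilon_j$ \cite[Theorem 4.15]{LT}: if $\cT\subset\R^N$ and $\E\sup_{t\in\cT}|\sum\epsilon_jt_j|\leq r$, then for every $\delta>0$ the set $\cT$ is covered by $\exp(Cr^2/\delta^2)$ translates of $CrB_1^N+\delta B_2^N$. Here $B_1^N$ and $B_2^N$ are the unit balls of $\ell_1^N$ and $\ell_2^N$.

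The conditional mean of $\xi_j$ given the sign $\epsilon_j$ of its real part is $\frac2\pi\epsilon_j$. By Jensen's inequality, our set $\cT\subset\C^n=\R^{2n}$ therefore satisfies the hypothesis with $r=\pi L$. After recentring the translates, we find $t^1,\dots,t^m\in\cT$, where $m\leq\exp(CL^2/\delta^2)$, such that each $t\in\cT$ can be written as
\[
t=t^i+x(t)+y(t),\qquad\sum_j|x(t)_j|\leq CL,\qquad|y(t)|\leq2\delta.
\]
The variable $G=\sup_t|y(t)\cdot\xi|$ has mean at most $CL$ and is a $2\delta$-Lipschitz function of $\xi$. We can write $\xi_j=e^{2\pi i\Phi(g_j)}$, with independent standard real Gaussians $g_j$ and their distribution function $\Phi$. Gaussian concentration then gives $\|G\|_q\leq CL+C\delta\sqrt q$. Hence
\[
\Big\|\sup_{t\in\cT}|t\cdot\xi|\Big\|_q\leq m^{1/q}\sup_{t\in\cT}\|t\cdot\xi\|_q+CL+C\delta\sqrt q.
\]
By \eqref{eq:C}, the supremum on the right is at most $4L\sqrt q$. We take $\delta=c\eta$, and then $q$ large.
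\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:gain}]
Let $T=a\cdot\xi$, so that $F\geq|T|$. Fix $b>0$ with $N=N_b>0$. Since $G_b\leq2F$, we have $N\leq4$. We shall show that for $r=c\min\{1,N/b\}$,
\begin{equation}\label{eq:event}
\p{r/2\leq|T|\leq r,\ \ F\geq|T|+cN}\geq cr^2.
\end{equation}
To see that this suffices, let $\psi(x)=(x^p-1)/p$, or $\psi=\log$ if $p=0$. Then $\psi$ is increasing and $\psi'\geq cr$ on $[r/2,C]$. By Lemma \ref{lm:diffuse} and \eqref{eq:event},
\[
\psi(\|F\|_p)=\E\psi(F)\geq\psi(\gamma_p)+cNr^3.
\]
Since $\psi'\leq C$ on $[\pi^{-1/2},2]$, taking the supremum over $b$ gives the lemma.

Split the indices into sets $I_1,I_2,I_3$ with $\alpha_i=\sum_{j\in I_i}|a_j|^2\in[\frac14,\frac12]$. Put
\[
T_i=\sum_{j\in I_i}a_j\xi_j,\qquad V_i(t)=\sum_{j\in I_i}t_j^\perp\xi_j\quad(t\in\cK_b).
\]
We view $V_i$ as a Steinhaus sum in the space $C(\cK_b)$ with the supremum norm. Then $\E\|V_i\|\leq\E\|V_1+V_2+V_3\|=N$. Consider the vector-valued quadratic polynomial
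\[
Q=(Q_{ik})_{i\neq k},\qquad Q_{ik}=V_iT_k-V_kT_i,\qquad\|Q\|=\max\|Q_{ik}\|.
\]
We first check that $\|Q\|_2\geq N/36$. Let $e_i=\E V_i\overline{T_i}$. Since $\langle t^\perp,a\rangle=0$, we have $e_1+e_2+e_3=0$. Also,
\[
\E Q_{ik}\overline{T_iT_k}=\alpha_ke_i-\alpha_ie_k,\qquad\E\big[Q_{ik}\overline{T_k}\,\big|\,(\xi_j)_{j\in I_i}\big]=\alpha_kV_i-e_kT_i.
\]
The first expression sums to $e_i$ over $k\neq i$, so $\|e_i\|\leq2\|Q\|_2$. The second identity then gives $\E\|V_i\|\leq12\|Q\|_2$, as needed.

If $\max|a_j|$ is small enough, the central limit theorem gives $1\leq|T_i|\leq1.1$ for all $i$ with probability at least an absolute constant. We apply \eqref{eq:B} and \eqref{eq:C} to $Q$, and Markov's inequality to the $V_i$. This yields absolute constants $c_2,C_2$ such that, with probability at least $c$,
\[
1\leq|T_i|\leq1.1\ \text{ and }\ \|V_i\|\leq C_2N\quad(i=1,2,3),\qquad\|Q\|\geq c_2N.
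\]
Fix such a realisation. Choose $t\in\cK_b$ at which $\|Q\|$ is attained, and set $m_i=V_i(t)/N$. Then
\begin{equation}\label{eq:m}
|m_i|\leq C_2,\qquad\max_{i\neq k}|m_iT_k-m_kT_i|\geq c_2.
\end{equation}
Now multiply the variables in each block $I_i$ by a new independent Steinhaus variable $\zeta_i$. This preserves the law of $\xi$ and replaces $T$ by $w=\sum\zeta_iT_i$. Write $m\cdot\zeta=\sum m_i\zeta_i$.

\textbf{Claim.} For $0<r\leq c$, with probability at least $cr^2$ over $\zeta$,
\[
r/2\leq|w|\leq r\qquad\text{and}\qquad\mathrm{Re}\Big(\frac{\bar w}{|w|}\,m\cdot\zeta\Big)\geq c.
\]

On this event, the new value of $F$ is at least $|(1-\beta)w+Nm\cdot\zeta|\geq|w|-br+cN$. So the claim implies \eqref{eq:event}, provided the constant in the definition of $r$ is small.

To prove the claim, rotate each pair $(T_i,m_i)$ so that $T_i>0$. The event is invariant under a common rotation of the $\zeta_i$, so we may take $\zeta_1=1$. The triangle with sides $T_1,T_2,T_3$ has all its angles in $[50^\circ,70^\circ]$. Its two orientations give two complex conjugate solutions $\zeta^+,\zeta^-$ of $w=0$, with $|\mathrm{Im}\,\zeta_2^\pm|\geq\sin50^\circ$. They form a uniformly well-conditioned basis of the plane $\{z\in\C^3:\sum z_iT_i=0\}$. By \eqref{eq:m}, the functional $z\mapsto m\cdot z$ has norm at least $c$ on this plane. Hence $|m\cdot\zeta^*|\geq c$ for some $\zeta^*\in\{\zeta^+,\zeta^-\}$.

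At $\zeta^*$, the Jacobian of $w$ with respect to the arguments of $\zeta_2,\zeta_3$ has modulus at least $\sin50^\circ$. The first and second derivatives of $w$ are bounded. By the inverse function theorem, for $r\leq c$ the sector
\[
\big\{z\in\C:\ r/2\leq|z|\leq r,\ \ |\arg(z/(m\cdot\zeta^*))|\leq\pi/4\big\}
\]
is the image under $w$ of a set of measure at least $cr^2$ lying within distance $Cr$ of $\zeta^*$. On that set $|m\cdot\zeta-m\cdot\zeta^*|\leq Cr$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:loss}]
If $\Delta=0$, then $F=|a\cdot\xi|$ and \eqref{eq:BC} applies. Let $\Delta>0$. Considering the cases $N_b\geq b$ and $N_b<b$ in the definition of $\Delta$, we see that
\begin{equation}\label{eq:Nb}
N_b\leq\Delta^{1/4}b^{3/4},\qquad b\geq\Delta.
\end{equation}
Let $A\geq1$ be a large number, to be chosen in terms of $\eta$. Assume that $h=A^2\Delta\leq1$, and put $b_k=2^kA\Delta$ for $k\geq0$.

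\emph{Points near $a$.} Let $F_0=\sup_{t\in\cK_{b_0}}|t\cdot\xi|$. The idea is to magnify $\cK_{b_0}$ around $a$ before applying Lemma \ref{lm:weak}, so that the error in that lemma gets multiplied by $h$. For $t\in\cK_{b_0}$, set
\[
\tilde t=a+\frac{t-a}h=\Big(1-\frac\beta h\Big)a+\frac{t^\perp}h.
\]
We have $0\leq\beta/h\leq1$, and \eqref{eq:Nb} gives $N_{b_0}/h\leq A^{-5/4}$. Thus $\E\sup|\tilde t\cdot\xi|\leq2$. By \eqref{eq:C}, $|t^\perp|\leq CN_{b_0}$, so orthogonality yields $|\tilde t|\leq1+CA^{-5/2}$. For $q$ large in terms of $A$, Lemma \ref{lm:weak} and \eqref{eq:BC} give
\[
\big\|\sup|\tilde t\cdot\xi|\big\|_q\leq\gamma_q(1+CA^{-5/2}).
\]
Since $t=(1-h)a+h\tilde t$, it follows that
\begin{equation}\label{eq:near}
\|F_0\|_q\leq\gamma_q(1+CA^{-5/2}h)=\gamma_q(1+CA^{-1/2}\Delta).
\end{equation}

\emph{The remaining points.} For $k\geq1$, let $H_k=2G_{b_k}/b_k$. If $b_{k-1}<\beta\leq b_k$, then $|t\cdot\xi|\leq(1-\beta)|a\cdot\xi|+\beta H_k$. By convexity, and because $|a\cdot\xi|\leq F_0$,
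\[
F^q\leq F_0^q+\sum_{k\geq1}b_kH_k^q.
\]
By \eqref{eq:C} and \eqref{eq:Nb}, $\|H_k\|_q\leq C_3\gamma_q(2^kA)^{-1/4}$ with an absolute constant $C_3\geq1$. For $A\geq C_3^8$ and $q\geq8$, we get
\[
\sum_{k\geq1}b_k\E H_k^q\leq\Delta\gamma_q^q\sum_{k\geq1}2^kA\cdot C_3^8(2^kA)^{-2}\leq\Delta\gamma_q^q.
\]
We combine this with \eqref{eq:near}, using $x^q+y\leq(x+y/q)^q$ for $x\geq1$ and $y\geq0$. The result is
\[
\|F\|_q\leq\gamma_q\big(1+CA^{-1/2}\Delta+\Delta/q\big).
\]
It remains to choose $A$ large, and then $q$ large.
\end{proof}

\section{Sharp fourth moment comparison}\label{sec:four}
The spectral gap method of \cite{LO,KLO} also works on the polytorus. Using the plurisubharmonicity of $\log\|\cdot\|$ in place of the convexity of the norm, we obtain one sharp constant in the region not covered by Theorem \ref{thm:main}.

\begin{theorem}\label{thm:four}
For $0<r<4$ and every Steinhaus sum $S$ in a complex Banach space,
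\[
\E\|S\|^{2r}\leq\frac4{4-r}\big(\E\|S\|^r\big)^2.
\]
In particular, $K_{2,4}=2^{1/4}=\gamma_4/\gamma_2$.
\end{theorem}

\begin{proof}
Fix $0<s<1$. Let $\xi_j'=\xi_j\omega_j$, where the $\omega_j$ are new independent unimodular variables whose density is the Poisson kernel, so that $\E\omega_j^k=s^{|k|}$. The pair $(\xi,\xi')$ is exchangeable. Put $u=\log\|S\|$ and $f=\|S\|^r$, and let $u',f'$ be the same functions of $\xi'$. Subharmonicity in each variable gives $\E[u'\mid\xi]\geq u+\log s$.

The function $f$ is invariant under a common rotation of all the variables. Thus each nonzero frequency $k\in\mathbb Z^n$ in its Fourier expansion has $\sum|k_j|\geq2$, and
\[
(1-s^2)\operatorname{Var}f\leq\tfrac12\E(f-f')^2.
\]
The logarithmic mean is at most the arithmetic mean, so $(f-f')^2\leq\frac r2(f^2-f'^2)(u-u')$. By exchangeability,
\[
(1-s^2)\operatorname{Var}f\leq\frac r2\,\E f^2(u-u')\leq\frac r2\log(1/s)\,\E f^2.
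\]
Letting $s\to1$ gives $\operatorname{Var}f\leq\frac r4\E f^2$, which is the assertion. For $r=2$, the Gaussian limit shows that it is sharp.
\end{proof}

\begin{remark}
We expect the formula of Theorem \ref{thm:main} to hold for all $-1<p<q$. Two cases of particular interest are $K_{0,2}=\sqrt2$, which would be the sharp form of Ullrich's inequality, and $K_{1,2}=2/\sqrt\pi$, which would extend Sawa's theorem to Banach spaces. For the latter, Theorem \ref{thm:four} gives $2/\sqrt\pi\leq K_{1,2}\leq2/\sqrt3$, a gap of less than $2.4\%$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} A. Baernstein II, R. Culverhouse, Majorization of sequences, sharp vector Khinchin inequalities, and bisubharmonic functions. \emph{Studia Math.} 152 (2002), 231--248.

\bibitem{Bay} F. Bayart, Hardy spaces of Dirichlet series and their composition operators. \emph{Monatsh. Math.} 136 (2002), 203--236.

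\bibitem{CW} A. Carbery, J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8 (2001), 233--248.

\bibitem{DM} A. Defant, M. Masty\l o, $L^p$-norms and Mahler's measure of polynomials on the $n$-dimensional torus. arXiv:1508.05556.

\bibitem{Fav} S. Yu. Favorov, A generalized Kahane--Khinchin inequality. \emph{Studia Math.} 130 (1998), 101--107.

\bibitem{GF} E. A. Gorin, S. Yu. Favorov, Generalizations of Khinchin's inequality. \emph{Theory Probab. Appl.} 35 (1990), 766--771.

\bibitem{Haa} U. Haagerup, The best constants in the Khintchine inequality. \emph{Studia Math.} 70 (1981), 231--283.

\bibitem{Ko} H. K\"onig, On the best constants in the Khintchine inequality for Steinhaus variables. \emph{Israel J. Math.} 203 (2014), 23--57.

\bibitem{KK} H. K\"onig, S. Kwapie\'n, Best Khintchine type inequalities for sums of independent, rotationally invariant random vectors. \emph{Positivity} 5 (2001), 115--152.

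\bibitem{KLO} S. Kwapie\'n, R. Lata\l a, K. Oleszkiewicz, Comparison of moments of sums of independent random variables and differential inequalities. \emph{J. Funct. Anal.} 136 (1996), 258--268.

\bibitem{LO} R. Lata\l a, K. Oleszkiewicz, On the best constant in the Khinchin--Kahane inequality. \emph{Studia Math.} 109 (1994), 101--104.

\bibitem{LT} M. Ledoux, M. Talagrand, \emph{Probability in Banach spaces.} Springer, Berlin, 1991.

\bibitem{NSV} F. Nazarov, M. Sodin, A. Volberg, The geometric Kannan--Lov\'asz--Simonovits lemma, dimension-free estimates for the distribution of the values of polynomials, and the distribution of the zeros of random analytic functions. \emph{St. Petersburg Math. J.} 14 (2003), 351--366.

\bibitem{Ol} K. Oleszkiewicz, Precise moment and tail bounds for Rademacher sums in terms of weak parameters. \emph{Israel J. Math.} 203 (2014), 429--443.

\bibitem{RTW} M. Rapaport, T. Tkocz, I. Wu, Negative moments of Steinhaus sums. arXiv:2512.09077.

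\bibitem{Saw} J. Sawa, The best constant in the Khintchine inequality for complex Steinhaus variables, the case $p=1$. \emph{Studia Math.} 81 (1985), 107--126.

\bibitem{Ul} D. C. Ullrich, An extension of the Kahane--Khinchine inequality in a Banach space. \emph{Israel J. Math.} 62 (1988), 56--62.

\bibitem{We} F. B. Weissler, Logarithmic Sobolev inequalities and hypercontractive estimates on the circle. \emph{J. Funct. Anal.} 37 (1980), 218--234.

\end{thebibliography}

\end{document}
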